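\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\newcommand{\Oloc}{\cO^{\mathrm{loc}}}
\newcommand{\Otw}{\cO^{\mathrm{tw}}}

\title[Rigid tensor structure without direct limits]{Rigid tensor structure for simple current extensions\\ of Heisenberg times singlet, without direct limits}
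\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Creutzig, McRae, and Yang: finitely-generated weight modules for a simple current extension of a Heisenberg algebra times a singlet algebra form a rigid vertex algebraic tensor (super)category, and adding the modules twisted by an involution yields a rigid braided $\ZZ/2\ZZ$-crossed (super)category. We start from the same ribbon category of singlet modules, but we use neither direct limit completions nor the general tensor category theory of vertex operator algebra extensions. The Heisenberg grading confines every identity to finite-length modules, and it forces every module to be free, so that tensor products and duals can be written down explicitly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Weight modules for affine vertex operator algebras and $W$-algebras often have infinite-dimensional conformal weight spaces, and their conformal weights may be unbounded below. This puts them outside the reach of the usual existence theorems for the tensor categories of Huang, Lepowsky, and Zhang \cite{HLZ}. Allen and Wood constructed a rigid tensor category of such modules for the $\beta\gamma$-vertex algebra \cite{AW}. Creutzig, McRae, and Yang then did so for all simple current extensions of $\cH\otimes\cM(p)$, where $\cH$ is the rank-one Heisenberg algebra and $\cM(p)$ is a singlet algebra \cite{CMY4}. Their examples include affine $\mathfrak{sl}_2$ at levels $-\frac{1}{2}$ and $-\frac{4}{3}$, and several series of $W$-(super)algebras in type $A$. The purpose of this paper is to simplify the proof of their main theorem.

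\subsection{The result and its proof}

Let $A=\bigoplus_{n\in\ZZ}J^n$ be such an extension. Write $\Oloc_A$ for its category of finitely-generated strongly $\cH$-weight-graded modules, and $\Otw_A$ for the analogous category of modules twisted by the involution that acts on $J^n$ by $(-1)^n$. Theorem \ref{thm:main} below, which is \cite[Theorem 3.14]{CMY4}, says that $\Oloc_A$ is a rigid vertex algebraic tensor (super)category with duals given by contragredients, that it is ribbon when $A$ is $\ZZ$-graded, and that $\Oloc_A\oplus\Otw_A$ is rigid and braided $\ZZ/2\ZZ$-crossed.

As in \cite{CMY4}, the starting point is the known ribbon category of finite-length $\cM(p)$-modules. This gives a ribbon category $\cC$ of $\cH\otimes\cM(p)$-modules. Although $A$ is not an object of $\cC$, each Heisenberg weight space of each module in question is one. Since intertwining operators add Heisenberg weights, every identity we need can be read inside $\cC$, one weight space at a time. The proof then has three steps:
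\begin{itemize}
\item The Jacobi identity for $A$ is equivalent to two equations between morphisms in $\cC$, because a function on the sphere whose only singularities are poles is rational (Lemma \ref{lem:jacobi}).
\item Every module is free, that is, of the form $A\tens W$ with $W$ in $\cC$, by a comparison of lengths (Proposition \ref{prop:free}).
\item The tensor product of $A\tens W_1$ and $A\tens W_2$ is $A\tens(W_1\tens W_2)$ (Proposition \ref{prop:tensor}). Coherence, duals, and the twist are then inherited from $\cC$.
\end{itemize}

\subsection{Comparison with earlier work}

The proof in \cite{CMY4} builds on the vertex tensor structure of a direct limit completion \cite{CMY1}, on the theory of extensions as algebra objects \cite{HKL, CKL, CKM1}, and on its twisted version \cite{McR1}. It then locates $\Oloc_A$ inside the resulting large category by means of monodromy, open Hopf links, and arguments from \cite{CKLR}. None of these results is used below.

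Later work has strengthened the general machinery. McRae and Negron have extended the theory of completions \cite{MN}. Shimizu and Yadav have proved rigidity for finitely-generated modules over simple current algebras in ind-completions \cite{SY}; this applies to vertex operator algebras through the same extension theory. McRae has proved a general rigidity theorem for braided categories and applied it to $C_1$-cofinite modules \cite{McR2}. It presupposes the tensor structure, and in the $W$-algebra examples most objects of $\Oloc_A$ are not $C_1$-cofinite.

Each of our steps has a precedent, and the contribution here is that short forms of them suffice for the whole theorem. The two equations in Lemma \ref{lem:jacobi} define the categorical intertwining operators of \cite{CKM1}, and the lemma is a weight-by-weight version of correspondences in \cite{HKL, CKM1, McR1}. Working componentwise is in the spirit of \cite{AR}. Freeness is an analogue of Dade's theorem on strongly graded rings \cite{Da}, and versions of it appear in \cite[Proposition 3.7]{CKLR} and \cite[Lemma 3.1 and Proposition 3.7]{CMY4}. The formulas for tensor products of free modules and for the crossed braiding are the standard ones \cite{Pa, KO, McR1}.

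\section{Preliminaries}

\subsection{Vertex algebraic tensor categories}\label{sec:vtc}

Intertwining operators are allowed to be logarithmic, and $\vert\cdot\vert$ denotes parity. We use the description of the braided tensor structure of \cite{HLZ} given in \cite[Section 3.3]{CKM1} and \cite[Section 2]{CMY1}. For a category of modules over a vertex operator (super)algebra $U$, it reads as follows.
\begin{enumerate}
\item[(T1)] There are even intertwining operators $\cY_\tens$ of type $\binom{W_1\tens W_2}{W_1\,W_2}$ such that $f\mapsto f\circ\cY_\tens$ is a bijection from morphisms $W_1\tens W_2\rightarrow W_3$ to intertwining operators of type $\binom{W_3}{W_1\,W_2}$. On morphisms, $(f\tens g)\cY_\tens(w_1,x)w_2=(-1)^{\vert g\vert\vert w_1\vert}\cY_\tens(fw_1,x)gw_2$.
\item[(T2)] The unit object is $U$, and the unit and braiding isomorphisms satisfy
\begin{gather*}
l\,\cY_\tens(v,x)w=Y(v,x)w,\qquad r\,\cY_\tens(w,x)v=(-1)^{\vert v\vert\vert w\vert}e^{xL(-1)}Y(v,-x)w,\\
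\cR\,\cY_\tens(w_1,x)w_2=(-1)^{\vert w_1\vert\vert w_2\vert}e^{xL(-1)}\cY_\tens(w_2,e^{\pi i}x)w_1.
\end{gather*}
\item[(T3)] Matrix coefficients of products $\cY_1(w_1,u)\cY_2(w_2,z)w_3$ converge absolutely for $\vert u\vert>\vert z\vert>0$, and those of iterates $\cY_1(\cY_2(w_1,u-z)w_2,z)w_3$ for $\vert z\vert>\vert u-z\vert>0$. For real $u>z>u-z>0$ and real logarithms, the associativity isomorphism satisfies
\[
\langle w',\cA\,\cY_\tens(w_1,u)\cY_\tens(w_2,z)w_3\rangle=\langle w',\cY_\tens(\cY_\tens(w_1,u-z)w_2,z)w_3\rangle.
\]
\end{enumerate}
A morphism out of $W_1\tens(W_2\tens W_3)$ is determined by its values on the products in (T3). The $P(z)$-tensor products are obtained by substituting $z$ for $x$ in $\cY_\tens$. We write $\cR^2_{W_1,W_2}=\cR_{W_2,W_1}\circ\cR_{W_1,W_2}$, write $1$ for identity morphisms, and usually suppress $\cA$, $l$, and $r$.

\subsection{Modules for Heisenberg times singlet}

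Fix $p\in\ZZ_{\geq 2}$. Let $\cH$ be generated by a weight-one vector $h$ of norm one, with its standard conformal vector, and let $\cF^\cH_\lambda$ be the Fock module on which $h(0)=\lambda$. Finite direct sums of Fock modules form a semisimple ribbon category as in Section \ref{sec:vtc}, with $\cF^\cH_\lambda\tens\cF^\cH_\nu\cong\cF^\cH_{\lambda+\nu}$ and $(\cF^\cH_\lambda)'\cong\cF^\cH_{-\lambda}$; see \cite{DL, CKLR}. For the singlet algebra we quote \cite[Theorems 1.1 and 1.4, Proposition 6.2]{CMY3} and \cite[Theorem 5.2.1]{CMY2}:

\begin{thm}\label{thm:singlet}
The finite-length grading-restricted generalized $\cM(p)$-modules are $C_1$-cofinite. They form a ribbon category as in Section \ref{sec:vtc}, with contragredients as duals and twist $e^{2\pi iL(0)}$, in which the simple modules $\cM_{r,1}$, $r\in\ZZ$, are invertible. Every grading-restricted generalized $\cM(p)$-module is the union of its finite-length submodules.
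\end{thm}

Set $V=\cH\otimes\cM(p)$, and let $\cC$ be the category of finite direct sums of $V$-modules $\cF^\cH_\lambda\otimes M$, where $M$ is grading restricted of finite length.

\begin{prop}\label{prop:C}
The category $\cC$ has the following properties:
\begin{enumerate}
\item It is a ribbon category as in Section \ref{sec:vtc}, with contragredients as duals and twist $e^{2\pi iL(0)}$. Its objects have finite length, and each $\cF^\cH_\lambda\otimes\cM_{r,1}$ is invertible.
\item It contains every finitely-generated grading-restricted generalized $V$-module on which $h(0)$ is semisimple.
\item For intertwining operators among objects of $\cC$ and fixed $z>0$, the function $u\mapsto\langle w',\cY_1(w_1,u)\cY_2(w_2,z)w_3\rangle$ continues analytically along every path in $\CC\setminus\{0,z\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Given locally finite vertex tensor categories for two vertex operator algebras, one of them semisimple, the finite direct sums of tensor products of their objects form a vertex tensor category braided equivalent to the Deligne product \cite[Theorems 5.2 and 5.5]{CKM2}. This gives (1).

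By \cite[Theorem 1.7.3]{FLM}, a module as in (2) has the form $\bigoplus_\lambda\cF^\cH_\lambda\otimes M_\lambda$, where the $M_\lambda$ are grading-restricted generalized $\cM(p)$-modules. By Theorem \ref{thm:singlet}, its finitely many generators lie in a submodule that belongs to $\cC$.

Finally, objects of $\cC$ and their contragredients are $C_1$-cofinite and of finite length. For such modules, the function in (3) satisfies a monic linear differential equation in $u$ with coefficients in $\CC[u^{\pm1},z^{\pm1},(u-z)^{-1}]$; see \cite[Section 1]{Hu} and \cite[Part VII, Section 11.2]{HLZ}. Its solutions continue along every path that avoids $0$ and $z$.
\end{proof}

\subsection{The extension and its modules}

From now on, $A=\bigoplus_{n\in\ZZ}J^n$ is a simple $\frac{1}{2}\ZZ$-graded vertex operator (super)algebra extending $V=J^0$, where
\[
J^n\cong\cF^\cH_{n\lambda_J}\otimes\cM_{nr_J+1,1},\qquad\lambda_J\in\CC^\times,\quad r_J\in\ZZ_{\geq0},\quad\lambda_J^2+\tfrac{p}{2}r_J^2\in\ZZ_{\geq0}.
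\]
Let $\theta$ be the automorphism that acts on $J^n$ by $(-1)^n$.

If $A$ has an odd part, then all modules carry a parity grading, including the objects of $\cC$. With the signs in (T1) and (T2), $\cC$ is then the product of the previous category with finite-dimensional superspaces, and Proposition \ref{prop:C} still holds. Morphisms may be odd; by linearity we consider only parity-homogeneous ones.

We call the eigenvalue of $h(0)/\lambda_J$ the \textit{charge}, and we call the charge-$\lambda$ eigenspace $X^{(\lambda)}$ of a module $X$ a \textit{sector}. Thus $A^{(n)}=J^n$. Intertwining operators add charges, since $[h(0),\cY(b,x)]=\cY(h(0)b,x)$.

We say that a generalized $A$-module has \textit{type} $0$, and that a generalized $\theta$-twisted $A$-module has \textit{type} $1$. On a module $X$ of type $k$,
\begin{equation}\label{eqn:type}
Y_X(a,x)b=\sum_q a_qb\,x^{-q-1}\in x^{kn/2}X((x))\qquad\text{for }a\in J^n,\ b\in X.
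\end{equation}

\begin{defi}
A module of type $k$ is \textit{strongly $\cH$-weight graded} if it is the direct sum of its sectors and each sector is a grading-restricted generalized $V$-module. The finitely-generated such modules form the category $\Oloc_A$ if $k=0$ and $\Otw_A$ if $k=1$. We set $\cO_A=\Oloc_A\oplus\Otw_A$.
\end{defi}

Let $X_1$, $X_2$, $X_3$ have types $k_1$, $k_2$, and $k_1+k_2$ modulo $2$. An \textit{$A$-intertwining operator} of type $\binom{X_3}{X_1\,X_2}$ is a $V$-module intertwining operator $\cY$ that satisfies the Jacobi identity
\begin{align}\label{eqn:jacobi}
&(-1)^{\vert\cY\vert\vert a\vert}\sum_{j\geq0}\binom{l}{j}(-x)^j\,a_{l+m-j}\cY(b_1,x)b_2\nonumber\\
&\qquad-(-1)^{\vert a\vert\vert b_1\vert}e^{-\pi il}\sum_{j\geq0}\binom{l}{j}(-1)^jx^{l-j}\,\cY(b_1,x)a_{m+j}b_2
=\sum_{j\geq0}\binom{m}{j}x^{m-j}\,\cY(a_{l+j}b_1,x)b_2
\end{align}
for $a\in J^n$, $l\in\frac{nk_1}{2}+\ZZ$, and $m\in\frac{nk_2}{2}+\ZZ$. For $k_1=k_2=0$ this is the usual definition, written in components. For $X_1=A$ and $\cY=Y_X$ it is the (twisted) Jacobi identity of a module $X$. In general it is, up to a choice of branch, the definition of \cite{Xu}.

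\section{Construction of the tensor category}

\subsection{The Jacobi identity, sector by sector}

Call a $V$-module \textit{charged} if it is the direct sum of its sectors and every sector belongs to $\cC$. For charged modules, a \textit{map} $X_1\tens\cdots\tens X_s\rightarrow X$ will mean a family of $\cC$-morphisms
\[
X_1^{(\lambda_1)}\tens\cdots\tens X_s^{(\lambda_s)}\longrightarrow X^{(\lambda_1+\cdots+\lambda_s)},\qquad\lambda_1,\ldots,\lambda_s\in\CC.
\]
Maps are composed, tensored, and braided componentwise, so we never form the tensor product of two modules outside $\cC$. By (T1), maps $X_1\tens X_2\rightarrow X_3$ are the same as $V$-module intertwining operators of type $\binom{X_3}{X_1\,X_2}$.

An \textit{action of type $k$} on a charged module $X$ is an even map $\mu=\mu_X:A\tens X\rightarrow X$ that restricts to $l$ on $J^0\tens X$, and whose intertwining operator $Y_X$ satisfies \eqref{eqn:type}. We do not yet require associativity. Since a periodic polynomial in $\log x$ is constant, \eqref{eqn:type} is equivalent to $Y_X(a,e^{2\pi i}x)=Y_X(\theta^ka,x)$. By (T2), this says
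\begin{equation}\label{eqn:monodromy}
\mu\circ\cR^2_{A,X}=\mu\circ(\theta^k\tens1).
\end{equation}
The vertex operator of $A$ is an action $\mu_A$ of type $0$, and its skew-symmetry says that $\mu_A\circ\cR_{A,A}=\mu_A$.

\begin{lem}\label{lem:jacobi}
Let $X_1$, $X_2$, $X_3$ be charged modules with actions of types $k_1$, $k_2$, and $k_1+k_2$ modulo $2$. The intertwining operator $\cY$ of a map $f:X_1\tens X_2\rightarrow X_3$ satisfies \eqref{eqn:jacobi} if and only if
\begin{equation}\label{eqn:bilinear}
\mu\circ(1\tens f)=f\circ(\mu\tens1)=f\circ(1\tens\mu)\circ(\cR_{A,X_1}\tens1)
\end{equation}
as maps $A\tens X_1\tens X_2\rightarrow X_3$. We then call $f$ \emph{bilinear}.
\end{lem}

\begin{proof}
Fix $z>0$ and homogeneous vectors $a\in J^n$, $b_1\in X_1$, $b_2\in X_2$, and $b'$ in the graded dual of a sector of $X_3$. Consider the series
\begin{align*}
S_\infty(u)&=(-1)^{\vert f\vert\vert a\vert}\langle b',Y(a,u)\cY(b_1,z)b_2\rangle, &&\vert u\vert>z,\\
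S_z(u)&=\langle b',\cY(Y(a,u-z)b_1,z)b_2\rangle, &&0<\vert u-z\vert<z,\\
S_0(u)&=(-1)^{\vert a\vert\vert b_1\vert}\langle b',\cY(b_1,z)Y(a,u)b_2\rangle, &&0<\vert u\vert<z.
\end{align*}
Each involves a single sector of each module, so it converges by (T3) for $\cC$. We use real logarithms at positive arguments.

Let $g_1,g_2,g_3$ be the three maps in \eqref{eqn:bilinear}, and set $\varphi_j(u)=\langle b',g_j\,\cY_\tens(a,u)\cY_\tens(b_1,z)b_2\rangle$ for $u>z$. Then $\varphi_1=S_\infty$, and $\varphi_2=S_z$ on $(z,2z)$ by (T3). To compute $\varphi_3$, put $g=f\circ(1\tens\mu)\circ\cA^{-1}$. For small $t=u-z>0$, (T2) and (T3) give
\begin{align*}
(-1)^{\vert a\vert\vert b_1\vert}\varphi_3(u)&=\langle b',g\,\cY_\tens(e^{tL(-1)}\cY_\tens(b_1,e^{\pi i}t)a,z)b_2\rangle\\
&=\langle b',g\,\cY_\tens(\cY_\tens(b_1,e^{\pi i}t)a,u)b_2\rangle,
\end{align*}
where the second equality is Taylor's theorem with the $L(-1)$-derivative property. The last series converges for $0<\vert t\vert<z/2$. Rotating $t$ clockwise through the angle $\pi$ turns $e^{\pi i}t$ into $z-u>0$, and then (T3) shows that $\varphi_3$ has become $S_0$. Therefore \eqref{eqn:bilinear} holds if and only if, for all choices of $z$ and the vectors,
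\begin{equation}\label{eqn:continuation}
S_\infty=S_z\text{ on }(z,2z),\text{ and continuing this function below the point }z\text{ gives }S_0.
\end{equation}

Let $\rho(u)=u^{nk_2/2}(u-z)^{nk_1/2}$, positive for $u>z$ and continued through the lower half plane. By \eqref{eqn:type} and the grading restrictions, $\rho S_\infty$, $\rho S_z$, and $\rho S_0$ are Laurent series in $u^{-1}$, $u-z$, and $u$, respectively, each with finitely many negative powers. We claim that \eqref{eqn:continuation} holds if and only if they are the expansions of one rational function with no poles outside $\{0,z,\infty\}$. The ``if'' direction is clear. Conversely, $\rho S_\infty$ continues along all paths in $\CC\setminus\{0,z\}$ by Proposition \ref{prop:C}(3). By \eqref{eqn:continuation}, its germ at $3z/2$ has no monodromy around either of the circles $\vert u\vert=3z/2$ and $\vert u-z\vert=z/2$, and these generate the fundamental group. So it is single valued, with at worst poles at $0$, $z$, and $\infty$. This proves the claim.

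Three such Laurent series come from one such rational function if and only if their residues sum to zero after multiplication by $u^m(u-z)^l\,du$, for all $l,m\in\ZZ$. Necessity is the residue theorem. For sufficiency, subtract the rational function with the same polar parts at $0$ and $z$ and the same polynomial part at $\infty$. The multipliers $u^m$ for $m\geq0$, $u^m$ for $m<0$, and $(u-z)^l$ for $l<0$ then show in turn that the three remainders vanish.

Written out, these residue conditions are exactly \eqref{eqn:jacobi}, paired with $b'$ and evaluated at $x=z$. The paired identity involves only finitely many monomials $x^c(\log x)^j$, so it holds formally if and only if it holds for all $z>0$.
\end{proof}

\begin{cor}\label{cor:module}
A charged module with an action of type $k$ is a strongly $\cH$-weight-graded module of type $k$ if and only if $\mu\circ(1\tens\mu)=\mu\circ(\mu_A\tens1)$.
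\end{cor}

\begin{proof}
Apply the lemma to $f=\mu$. The second equation in \eqref{eqn:bilinear} follows from the first because $\mu_A\circ\cR_{A,A}=\mu_A$. The module axioms other than the Jacobi identity are part of the definition of an action.
\end{proof}

\subsection{All modules are free}

For a subset $S$ of a module $X$ of type $k$ and a subspace $B\subseteq A$, let $B\cdot S$ be the span of the vectors $a_qb$ with $a\in B$ and $b\in S$.

\begin{lem}\label{lem:span}
For all $n,n'\in\ZZ$, we have $J^n\cdot(J^{n'}\cdot S)=J^{n+n'}\cdot S$.
\end{lem}

\begin{proof}
Take $a\in J^n$, $a'\in J^{n'}$, and $b\in S$. For a fixed large $m$ and all $l\in\ZZ$, \eqref{eqn:jacobi} reads
\[
\sum_{j\geq0}\binom{l}{j}(-x)^j\,a_{l+m-j}Y_X(a',x)b=\sum_{j\geq0}\binom{m}{j}x^{m-j}\,Y_X(a_{l+j}a',x)b.
\]
Since $a_la'=0$ for large $l$, descending induction on $l$ puts the coefficients of $Y_X(a_la',x)b$ in $J^n\cdot(J^{n'}\cdot S)$. The coefficient of $x^{-q-1}$ on the left is $\sum_j\binom{l}{j}(-1)^ja_{l+m-j}a'_{q+j}b$. Since $a'_qb=0$ for large $q$, descending induction on $q$ puts every $a_{l+m}a'_qb$ in $(J^n\cdot J^{n'})\cdot S$. Thus $J^n\cdot(J^{n'}\cdot S)=(J^n\cdot J^{n'})\cdot S$.

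The case $X=A$ shows that $\bigoplus_nJ^n\cdot J^{n'}$ is a non-zero submodule of $A$. As $A$ is simple, $J^n\cdot J^{n'}=J^{n+n'}$.
\end{proof}

For $k\in\ZZ/2\ZZ$, let $\cC^k$ be the full subcategory of those $W$ in $\cC$ with $\cR^2_{J^n,W}=(-1)^{kn}$ for all $n$. For such $W$ and any object $M$, the hexagon axioms give
\[
\cR^2_{J^n,M\tens W}=(-1)^{kn}\,\cR^2_{J^n,M}\tens1.
\]
Hence $\cC^{k'}\tens\cC^k\subseteq\cC^{k+k'}$. Now take $M=W'$, with evaluation $e:W'\tens W\rightarrow V$. Naturality of $\cR^2$ gives $(-1)^{kn}(1\tens e)\circ(\cR^2_{J^n,W'}\tens1)=1\tens e$, so $W'$ lies in $\cC^k$ by rigidity.

For $W$ in $\cC^k$, let $\cF(W)$ be the charged module $A\tens W=\bigoplus_nJ^n\tens W$, equipped with the map $\mu=\mu_A\tens1$. On morphisms, set $\cF(g)=1\tens g$. We identify $W$ with $J^0\tens W$.

\begin{prop}\label{prop:free}
\begin{enumerate}
\item A strongly $\cH$-weight-graded module $X$ of type $k$ is finitely generated if and only if it is charged and its charges lie in finitely many cosets of $\ZZ$.
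\item In that case, every $\mu:J^n\tens X^{(\lambda)}\rightarrow X^{(\lambda+n)}$ is an isomorphism, and every sector of $X$ lies in $\cC^k$.
\item For $W$ in $\cC^k$, $\cF(W)$ is an object of $\cO_A$ of type $k$.
\item If $X$ is as in (1) and $\Lambda$ is a set of representatives for $\CC/\ZZ$, then $W=\bigoplus_{\lambda\in\Lambda}X^{(\lambda)}$ lies in $\cC^k$, and $\mu:\cF(W)\rightarrow X$ is an even isomorphism of modules.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:span}, $X^{(\lambda+n)}=J^n\cdot(J^{-n}\cdot X^{(\lambda+n)})$, so
\begin{equation}\label{eqn:generate}
X^{(\lambda+n)}=J^n\cdot X^{(\lambda)}.
\end{equation}
This gives the ``if'' part of (1). Conversely, let $X$ be finitely generated. Its charges lie in finitely many cosets, and each direct summand $\bigoplus_nX^{(\lambda+n)}$ is finitely generated. By \eqref{eqn:generate}, we may take the generators in a finite set $S\subseteq X^{(\lambda)}$. Lemma \ref{lem:span} shows that $A\cdot S$ is a submodule, so $X^{(\lambda)}=V\cdot S$. Thus $X^{(\lambda)}$ lies in $\cC$ by Proposition \ref{prop:C}(2).

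For (2), $\mu:J^n\tens X^{(\lambda)}\rightarrow X^{(\lambda+n)}$ is surjective by \eqref{eqn:generate}. Tensoring with the invertible object $J^n$ preserves length, so $X^{(\lambda+n)}$ is no longer than $X^{(\lambda)}$. By symmetry the two lengths are equal, and $\mu$ is an isomorphism. Cancelling $\mu$ in \eqref{eqn:monodromy} shows that $X^{(\lambda)}$ lies in $\cC^k$.

In particular, each $J^n$ lies in $\cC^0$. So in (3), each $J^n\tens W$ lies in $\cC^k$, and $\mu_A\tens1$ satisfies \eqref{eqn:monodromy}. It is associative because $\mu_A$ is. Now Corollary \ref{cor:module} and (1) give (3). In (4), the sum defining $W$ is finite by (1), and $\mu$ is bijective by (2) and a homomorphism by associativity.
\end{proof}

By (1), $\cO_A$ is closed under parity-graded submodules and quotients, so its even morphisms form an abelian category. By (4), its objects have finite length.

Call a $V$-submodule $W\subseteq X$ a \textit{basis} of $X$ if $W$ lies in $\cC^k$ and $\mu:\cF(W)\rightarrow X$ is an isomorphism. A homomorphism out of $X$ is determined by its restriction to a basis, and it is an isomorphism if it maps a basis isomorphically onto a basis.

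\subsection{Tensor products and structure isomorphisms}

For $W_1$ in $\cC^{k_1}$ and $W_2$ in $\cC^{k_2}$, define $\tau:\cF(W_1)\tens\cF(W_2)\rightarrow\cF(W_1\tens W_2)$ to be the composition
\[
A\tens W_1\tens A\tens W_2\xrightarrow{1\tens\cR_{A,W_1}^{-1}\tens1}A\tens A\tens W_1\tens W_2\xrightarrow{\mu_A\tens1\tens1}A\tens W_1\tens W_2.
\]
It restricts to the identity on $W_1\tens W_2$.

\begin{prop}\label{prop:tensor}
The map $\tau$ is bilinear, and every bilinear map from $\cF(W_1)\tens\cF(W_2)$ to an object $X$ of $\cO_A$ of type $k_1+k_2$ is $F\circ\tau$ for a unique homomorphism $F$. Moreover, $\tau\circ(1\tens\tau)=\tau\circ(\tau\tens1)$.
\end{prop}

\begin{proof}
For $f=\tau$, the first equation in \eqref{eqn:bilinear} is associativity of $\mu_A$. In the third map of \eqref{eqn:bilinear}, the acting copy of $A$ crosses $A\tens W_1$ by $\cR$ and then crosses back over $W_1$ by $\cR^{-1}$. The two crossings with $W_1$ cancel, and the remaining one is absorbed by $\mu_A\circ\cR_{A,A}=\mu_A$. So $\tau$ is bilinear.

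Given a bilinear $f$, let $f_1$ and $g$ be its restrictions to $W_1\tens\cF(W_2)$ and $W_1\tens W_2$. Restricting \eqref{eqn:bilinear} to $A\tens W_1\tens\cF(W_2)$ and to $A\tens W_1\tens W_2$ gives, respectively,
\[
f=\mu\circ(1\tens f_1),\qquad f_1\circ(\cR_{A,W_1}\tens1)=\mu\circ(1\tens g).
\]
Substituting the second equation into the first and using associativity of $\mu$, we get $f=F\circ\tau$ for the homomorphism $F=\mu\circ(1\tens g)$. It is unique because it must restrict to $g$ on a basis.

Finally, $\tau\circ(1\tens\tau)$ and $\tau\circ(\tau\tens1)$ both move all three copies of $A$ to the left by $\cR^{-1}$ and multiply them in order. They agree by naturality of $\cR$ and associativity of $\mu_A$.
\end{proof}

Since all modules are free, any $X_1$ and $X_2$ of definite types have a universal bilinear map $I:X_1\tens X_2\rightarrow X_1\tens_AX_2$. We extend $\tens_A$ additively to $\cO_A$. If $W_j$ is a basis of $X_j$, then $I$ identifies $W_1\tens W_2$ with a basis of $X_1\tens_AX_2$. Consequently:
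\begin{equation}\label{eqn:cancel}
\begin{gathered}
\text{a homomorphism out of an iterated $\tens_A$-product is determined}\\
\text{by its composition with the corresponding iterate of $I$.}
\end{gathered}
\end{equation}

For homomorphisms $f_1$ and $f_2$, the map $I\circ(f_1\tens f_2)$ is bilinear and so defines $f_1\tens_Af_2$. In terms of bases, and using $A=\cF(V)$, set $\cA^A=\cF(\cA)$, $l^A=\cF(l)$, and $r^A=\cF(r)$. These even isomorphisms satisfy
\begin{equation}\label{eqn:structure}
\begin{gathered}
(f_1\tens_Af_2)\circ I=I\circ(f_1\tens f_2),\qquad\cA^A\circ I\circ(1\tens I)=I\circ(I\tens1)\circ\cA,\\
l^A\circ I=\mu_X,\qquad r^A\circ I=\mu_X\circ\cR_{A,X}^{-1}.
\end{gathered}
\end{equation}
The formula for $\cA^A$ is the last assertion of Proposition \ref{prop:tensor}. Those for $l^A$ and $r^A$ follow from the definition of $\tau$, together with $\mu_A\circ\cR_{A,A}=\mu_A$ in the case of $r^A$. By \eqref{eqn:cancel}, the three isomorphisms do not depend on the bases.

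Next, let $T(X)$ be $X$ with the action $\mu_X\circ(\theta\tens1)$, and let $T$ be the identity on morphisms. Then $T$ preserves types and bases, $T^2=\Id$, and $\theta:A\rightarrow T(A)$ is an isomorphism. Applying $T$ to all three modules does not affect bilinearity, so there are isomorphisms
\begin{equation}\label{eqn:phi}
\phi:T(X_1)\tens_AT(X_2)\longrightarrow T(X_1\tens_AX_2),\qquad\phi\circ I=I.
\end{equation}

\begin{lem}\label{lem:braiding}
If $X_1$ has type $k$, there is an even isomorphism $\cR^A:X_1\tens_AX_2\rightarrow T^k(X_2)\tens_AX_1$ such that $\cR^A\circ I=I\circ\cR_{X_1,X_2}$.
\end{lem}

\begin{proof}
Let $f=I\circ\cR_{X_1,X_2}$, where $I$ is the universal map for $T^k(X_2)$ and $X_1$. By naturality of $\cR$ and the hexagon axioms,
\begin{align*}
f\circ(\mu_{X_1}\tens1)&=I\circ(1\tens\mu_{X_1})\circ(\cR_{A,X_2}\tens1)\circ(1\tens\cR_{X_1,X_2}),\\
f\circ(1\tens\mu_{X_2})\circ(\cR_{A,X_1}\tens1)&=I\circ(\mu_{X_2}\tens1)\circ(1\tens\cR_{X_1,X_2})\circ(\cR^2_{A,X_1}\tens1).
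\end{align*}
By Proposition \ref{prop:free}(2), $\cR^2_{A,X_1}=\theta^k\tens1$, and this factor turns $\mu_{X_2}$ into the action on $T^k(X_2)$. So both right-hand sides equal $\mu\circ(1\tens f)$, by bilinearity of $I$. Thus $f$ is bilinear and induces $\cR^A$. On bases, $\cR^A$ restricts to the isomorphism $\cR_{W_1,W_2}$.
\end{proof}

\subsection{The main theorem}

Recall that a braided $\ZZ/2\ZZ$-crossed tensor (super)category is a $\ZZ/2\ZZ$-graded monoidal (super)category with two further pieces of structure \cite[Section 2.2]{McR1}. The first is a grading-preserving monoidal action $k\mapsto T^k$ of $\ZZ/2\ZZ$. The second is a family of even natural isomorphisms $X_1\tens X_2\rightarrow T^k(X_2)\tens X_1$, for $X_1$ of degree $k$, that is compatible with the action and satisfies the hexagon axioms.

\begin{thm}\label{thm:main}
The (super)category $\Oloc_A$ admits the vertex algebraic braided tensor structure of \cite{HLZ}. It is rigid, and the dual of a module is its contragredient. The (super)category $\cO_A=\Oloc_A\oplus\Otw_A$ is a rigid braided $\ZZ/2\ZZ$-crossed tensor (super)category extending it. If $A$ is $\ZZ$-graded by conformal weights, then $\Oloc_A$ is ribbon with twist $e^{2\pi iL(0)}$.
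\end{thm}

\begin{proof}
\textit{Coherence.} Grade $\cO_A$ by type, and let $\ZZ/2\ZZ$ act by $T$, with monoidal structure given by $\phi$ and $\theta$. Each axiom equates two homomorphisms out of an iterated $\tens_A$-product. By \eqref{eqn:cancel}, we may compose it with an iterate of $I$, and then rewrite it using \eqref{eqn:structure}, \eqref{eqn:phi}, and Lemma \ref{lem:braiding}. The results are as follows:
\begin{itemize}
\item Functoriality of $\tens_A$, naturality of $\cA^A$ and $\cR^A$, the pentagon, and the two hexagons become the same statements in $\cC$, followed by an iterate of $I$.
\item Naturality of $l^A$ and $r^A$ becomes the definition of a homomorphism. The triangle axiom becomes $I\circ(\mu\tens1)\circ(\cR_{A,X}^{-1}\tens1)=I\circ(1\tens\mu)$, which is part of \eqref{eqn:bilinear}.
\item The conditions on $T$ that do not involve the unit become tautologies, since $T$ changes no underlying $V$-module map and $\phi\circ I=I$. The remaining ones become $\mu_{T(X)}=\mu_X\circ(\theta\tens1)$ and $\theta^2=1$.
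\end{itemize}
Hence $\cO_A$ is braided $\ZZ/2\ZZ$-crossed, and its degree-zero part $\Oloc_A$ is braided.

\textit{The structure on $\Oloc_A$ is the vertex algebraic one.} By Lemma \ref{lem:jacobi}, bilinear maps are the same as $A$-intertwining operators. So the intertwining operator of $I$ satisfies (T1) for $A$. A product or iterate of $A$-intertwining operators, applied to vectors of definite charges, passes through one sector of the intermediate module. It is therefore a product or iterate in $\cC$, and it converges. Applying the formulas for $\cA^A$, $l^A$, $r^A$, and $\cR^A$ to such vectors, we obtain (T2) and (T3) for $A$ from (T2) and (T3) for $\cC$.

\textit{Rigidity.} By construction, $\cF$ is a monoidal functor from the rigid category $\cC^0\oplus\cC^1$ to $\cO_A$. So $\cF(W')$ is a left and right dual of $\cF(W)$, with even evaluations and coevaluations. By Proposition \ref{prop:free}(4), this proves that $\cO_A$ and $\Oloc_A$ are rigid.

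Now let $X$ be in $\Oloc_A$, with basis $W=\bigoplus_{\lambda\in\Lambda}X^{(\lambda)}$. Its contragredient $X'$ is an $A$-module whose sector of charge $-\lambda$ is the $V$-module $(X^{(\lambda)})'$. (If $A$ has half-integer weights, this holds for both sign conventions in \cite[Section 3.1]{CKM1}, which agree on $V$.) Thus $X'$ is in $\Oloc_A$ by Proposition \ref{prop:free}(1). Part (4) of that proposition, applied with the representatives $-\Lambda$, gives $X'\cong\cF(W')$. So $X'$ is the dual of $X$.

\textit{The twist.} Suppose that $A$ is $\ZZ$-graded. Then $t=e^{2\pi iL(0)}$ commutes with the action of $A$ on objects of $\Oloc_A$, so it is a natural automorphism with $t_A=1$. Balancing in $\cC$ gives
\[
t\circ I=I\circ\cR^2\circ(t\tens t)=(\cR^A)^2\circ(t\tens_At)\circ I,
\]
so balancing holds in $\Oloc_A$ by \eqref{eqn:cancel}. Finally, $t_{\cF(W)}=\cF(t_W)$, since the two sides agree on the basis $W$. As $\cF$ preserves duals and $\cC$ is ribbon, $t_{X'}$ is the dual of $t_X$.
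\end{proof}

\begin{rem}
The structure on $\cO_A$ agrees with the one in \cite{CMY4}. Indeed, that tensor product is universal for the same equations \eqref{eqn:bilinear}, and its structure isomorphisms are characterized by the same formulas; see \cite[Section 2]{McR1}.
\end{rem}

\begin{rem}
The argument in \cite{CMY4} is carried out in the subcategory of singlet modules whose monodromy with $\cM_{2,1}$ is semisimple. The reduction to this subcategory in \cite[Lemma 3.12]{CMY4} takes an $r_J$th root and so requires $r_J\geq1$. When $r_J=0$, the algebra $A$ is a lattice vertex operator (super)algebra tensored with $\cM(p)$, and every finite-length singlet module occurs in some object of $\Oloc_A$. The proof above makes no such reduction and covers this case as well.
\end{rem}

\end{document}
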